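# Shortest strings accepted by two-way finite automata: the base is four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n)$ be the maximum length of the shortest string accepted by an $n$-state two-way deterministic finite automaton. The best known bounds were $\frac34\cdot 2^n-1\le f(n)<4^n$. We prove that $f(n)\ge 4^{\,n-O(n^{4/5}\log n)}$, so the exponential base is exactly $4$. We also prove that over every fixed alphabet with at least two letters the base is exactly $2$, and that direction-determinate automata attain it.

## 1. Introduction

We use the model of Martynova and Okhotin [6]. A two-way deterministic finite automaton (2DFA) has a partial transition function
$$\delta\colon Q\times(\Sigma\cup\{\vdash,\dashv\})\to Q\times\{-1,+1\}.$$
It starts at the left end-marker of the tape ${\vdash}w{\dashv}$ and accepts if it reaches $\dashv$ in an accepting state. It rejects by meeting an undefined transition or by looping. It is *direction-determinate* if $Q=Q^+\sqcup Q^-$, where all moves to the right enter $Q^+$ and all moves to the left enter $Q^-$.

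Let $f(n)$ be the maximum length of the shortest accepted string, over all $n$-state 2DFA with a nonempty language. Let $f_\Sigma(n)$ be the same maximum for a fixed alphabet $\Sigma$. Logarithms are to base $2$.

### Previous results

Kapoutsis [4] showed that an $n$-state two-way automaton, even a nondeterministic one, has an equivalent one-way nondeterministic automaton (NFA) with $\binom{2n}{n+1}$ states. Hence
$$f(n)\le\binom{2n}{n+1}-1=O(4^n/\sqrt n).\tag{1}$$
Dobronravov, Dobronravov and Okhotin [2] proved $f(n)=\Omega(1.584^n)$, and Krymski and Okhotin [5] improved this to $\Omega(1.626^n)$. To our knowledge, the best previous lower bound is that of Martynova and Okhotin [6]:
$$f(n)\ge \tfrac34\cdot2^n-1.$$
They also showed that the maximum for direction-determinate automata is exactly $\binom n{\lfloor n/2\rfloor}-1$. Both of their constructions use alphabets of exponential size.

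For a fixed alphabet, the best lower bound known to us is $\Omega(1.275^n)$ [5]. Geffert and Okhotin [3] simulate an $n$-state 2DFA over $\Sigma$ by an NFA with $|\Sigma|\binom n{\lfloor n/2\rfloor}$ states, which gives
$$f_\Sigma(n)=O(|\Sigma|\,2^n/\sqrt n).\tag{2}$$

### New results

**Theorem 1.** There is a constant $C$ such that, for all sufficiently large $n$, some $n$-state 2DFA accepts exactly one string, and the length of this string is at least
$$4^{\,n-Cn^{4/5}\log n}.$$
Consequently, by (1), $\lim_{n\to\infty} f(n)^{1/n}=4$.

The same limit holds for nondeterministic two-way automata, since (1) applies to them. By (2), the alphabet in Theorem 1 must grow exponentially. Our second result determines the base for fixed alphabets.

**Theorem 2.** There is a constant $C$ such that, for all sufficiently large $n$, some $n$-state direction-determinate 2DFA over $\{0,1\}$ has a nonempty language whose shortest string has length at least
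$$2^{\,n-Cn\log\log n/\log n}.$$
Consequently, by (2), $\lim_{n\to\infty} f_\Sigma(n)^{1/n}=2$ for every fixed $\Sigma$ with $|\Sigma|\ge2$.

Both theorems are asymptotic, and we claim no improvement for small $n$. It suffices to construct automata with at most $n$ states, since unused states can be added.

### The idea behind Theorem 1

As in the direction-determinate construction of [6], all symbols of the accepted string are distinct. The automaton checks that neighbouring symbols fit together by moving back and forth across the boundary between them. In that construction, each state at a cell contributes about one bit of information to one of the cell's two boundaries. To reach $4^n$, we make almost every state contribute a bit to both.

Our automaton makes many passes over the tape. For every state at a cell, each of the two adjacent boundaries is assigned a pass in which it may try to use that state. The earlier boundary gets the state. For the later boundary the state is as good as undefined, because entering it again causes a loop. Thus both boundaries learn one bit, namely which of them was earlier.

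The difficulty is that a boundary must compute its pass numbers from data that have already been verified, while the outcome must still be new information. We arrange this by a binary search along an orbit of the recurrence $x_{i+1}=x_{i-1}+Kx_i$ on a torus.

Section 2 gives an equality test. Section 3 converts a combinatorial object, called a schedule, into an automaton. Section 4 constructs a long schedule and proves Theorem 1. Section 5, which is independent of Sections 2–4, proves Theorem 2.

## 2. An equality test

The test below is the lexicographic back-and-forth comparison of [6], applied in blocks. A short checksum turns it from an order test into an equality test.

Fix $D=\{1,\dots,d\}$ and an integer $b\ge1$. A *message* is a pair of lists
$$p_1<\dots<p_z,\qquad r_1<\dots<r_z$$
of elements of $D$, where $z\ge0$ is a multiple of $b$. Its *summary* consists of:

* the number $z$;
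* the elements $p_{cb}$ and $r_{cb}$, for $1\le c\le z/b$;
* the sums $\sum_{0\le c<z/b}p_{cb+\nu}$ and $\sum_{0\le c<z/b}r_{cb+\nu}$, for $1\le\nu\le b$.

Thus a summary is a list of $1+2z/b+2b$ integers between $0$ and $d^2$.

Suppose a left party holds a message $(p,r)$ and a right party holds a message $(p',r')$ with the same summary. Their *exchange* runs as follows. If $z=0$, it succeeds at once. Otherwise the left party sends $r_1$, and the following rules apply.

* On receiving $r'_\nu$, the right party sends $p'_\nu$.
* On receiving $p_\nu$ with $\nu<z$, the left party sends $r_{\nu+1}$.
* When the left party receives $p_z$, the exchange *succeeds*.
* If a party receives an element not covered by these rules, the exchange *fails*.

**Lemma 3.** The exchange between two messages with the same summary succeeds if and only if the messages are equal.

*Proof.* For equal messages, the exchange runs through $r_1,p_1,\dots,r_z,p_z$ and succeeds.

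Conversely, suppose that it succeeds. For $0\le c<z/b$, call the indices $cb+1,\dots,cb+b$ *block $c$*. The lists $r$ and $r'$ are increasing and agree at all multiples of $b$. Hence $r_\mu=r'_\nu$ implies that $\mu$ and $\nu$ lie in the same block. The same holds for $p$ and $p'$. The current block therefore changes only when the left party receives some $p_{cb}$ and sends $r_{cb+1}$. It follows that, for every $c$, the left party sends $r_{cb+1}$ at some moment.

Put
$$v_c=(r_{cb+1},-p_{cb+1},\dots,r_{cb+b},-p_{cb+b}),$$
and define $v'_c$ in the same way. Suppose $v_c\ne v'_c$. From the moment when $r_{cb+1}$ is sent, the exchange follows the common prefix of these vectors up to their first difference. There are two cases.

* The first difference is $r_\nu\ne r'_\nu$. The left party sends $r_\nu$, which must equal $r'_\mu$ for some $\mu$ in block $c$. We cannot have $\mu<\nu$, since then $r'_\mu=r_\mu<r_\nu$. Hence $\mu>\nu$ and $r_\nu>r'_\nu$.
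* The first difference is $p_\nu\ne p'_\nu$. The right party sends $p'_\nu$, which for the same reason equals $p_\mu$ with $\mu>\nu$. Hence $-p_\nu>-p'_\nu$.

So each vector $v_c-v'_c$ is either zero or lexicographically positive. These vectors sum to zero, because the summaries agree. Therefore all of them are zero. ∎

## 3. From schedules to automata

Consider cells $0,\dots,N+1$ and boundaries $0,\dots,N$, where boundary $i$ lies between cells $i$ and $i+1$. Suppose that each cell $i$ has two maps
$$\lambda_i,\rho_i\colon D\to\{1,\dots,S\},\qquad \lambda_i(q)\ne\rho_i(q)\ \text{ for all }q\in D.$$
They give the stages at which the left and the right boundary of the cell try to use the state $q$. Suppose also that each boundary $i$ has a *header* $h_i\in\{0,1\}^\ell$.

For a boundary $i$ and a stage $s\in\{1,\dots,S\}$, define
$$
\begin{aligned}
U_{i,s}&=\{q:\rho_i(q)=s\}, & P_{i,s}&=\{q:\rho_i(q)=s<\lambda_i(q)\},\\
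V_{i,s}&=\{q:\lambda_{i+1}(q)=s\}, & R_{i,s}&=\{q:\lambda_{i+1}(q)=s<\rho_{i+1}(q)\}.
\end{aligned}
$$
We call $(U_{i,s},V_{i,s})$ the *query* and $(P_{i,s},R_{i,s})$ the *answer* of boundary $i$ at stage $s$.

These data form a *schedule of length $N$ with parameters $(d,S,\ell,B)$* if the following three conditions hold.

* **Predictability.** If two boundaries have the same header and the same answers at all stages before $s$, then they have the same query at stage $s$.
* **Identification.** If two boundaries have the same header and the same answers at all stages, then they are the same boundary.
* **Balance.** For every $i$, we have $\sum_{s}\bigl||P_{i,s}|-|R_{i,s}|\bigr|\le B$.

**Proposition 4.** Suppose there is a schedule of length $N\ge1$ with parameters $(d,S,\ell,B)$, where $d\ge2$. Then for every integer $b\ge1$ there is a 2DFA with
$$d+O\bigl(\ell+(B+Sb+d/b)\log d\bigr)$$
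states that accepts exactly one string, and this string has length $N$. The implied constant is absolute.

*Proof.*

**Messages and extended headers.** For a boundary $i$ and a stage $s\ge1$, let $z_{i,s}$ be the largest multiple of $b$ not exceeding $\min(|P_{i,s}|,|R_{i,s}|)$. The *message of $(i,s)$* consists of the $z_{i,s}$ least elements of $P_{i,s}$, as the list $p$, and the $z_{i,s}$ least elements of $R_{i,s}$, as the list $r$. The other elements of these two sets are the *leftovers*. There are at most $2b+\bigl||P_{i,s}|-|R_{i,s}|\bigr|$ of them.

The *extended header* $\hat h_i$ records $h_i$ and, for each $s$, the summary of the message of $(i,s)$ and the two lists of leftovers. For fixed $i$ the sets $P_{i,s}$ are disjoint, so $\sum_s z_{i,s}\le d$. The extended headers can therefore be encoded as binary strings of a common length
$$\hat\ell=\ell+O\bigl((B+Sb+d/b)\log d\bigr).$$

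We add a stage $0$ for comparing extended headers. The lists of $(i,0)$ have length $z=\hat\ell$ and are given by
$$r_\nu=(\nu,\ \text{the $\nu$-th bit of }\hat h_i),\qquad p_\nu=(\nu,*).$$

**The automaton.** The states are:

* the $d$ *data states*, which are the elements of $D$;
* the $3\hat\ell$ states $(\nu,0)$, $(\nu,1)$, $(\nu,*)$;
* the states $\mathrm{go}_0,\dots,\mathrm{go}_S$ and $\mathrm{back}_1,\dots,\mathrm{back}_S$.

Their number is as claimed. The initial state is $\mathrm{go}_0$, and the only accepting state is $\mathrm{go}_S$. The alphabet is $\{a_1,\dots,a_N\}$. We write $a_0={\vdash}$ and $a_{N+1}={\dashv}$.

For each boundary $i$ and each stage $s\in\{0,\dots,S\}$, take the lists $p_1,\dots,p_z$ and $r_1,\dots,r_z$ of $(i,s)$, and put $p_0=r_{z+1}=\mathrm{go}_s$. Define the following *transitions of stage $s$*:
$$\delta(p_\nu,a_i)=(r_{\nu+1},+1)\qquad(0\le\nu\le z),\tag{3}$$
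$$\delta(r_\nu,a_{i+1})=(p_\nu,-1)\qquad(1\le\nu\le z).\tag{4}$$
Between stages the head is rewound. For $1\le s\le S$ and $1\le i\le N$, put
$$\delta(\mathrm{go}_{s-1},\dashv)=\delta(\mathrm{back}_s,a_i)=(\mathrm{back}_s,-1),\qquad \delta(\mathrm{back}_s,\vdash)=\delta(\mathrm{go}_s,\vdash).$$
There are no other transitions.

These definitions do not conflict. This is clear for the states outside $D$. For a data state $q$ at a symbol $a_i$, rule (3) can apply only if $\rho_i(q)<\lambda_i(q)$, and only at stage $\rho_i(q)$. Rule (4) can apply only if $\lambda_i(q)<\rho_i(q)$, and only at stage $\lambda_i(q)$. So at most one transition is defined, and
$$\text{if $q\in D$ and $\delta(q,a_i)$ is defined, its stage is }\min(\lambda_i(q),\rho_i(q)).\tag{5}$$

On the input $a_1\cdots a_N$, the automaton makes passes $0,1,\dots,S$. In pass $s$ it handles the boundaries from left to right, going through the states $r_1,p_1,\dots,r_z,p_z,\mathrm{go}_s$ at each of them. Hence it accepts this string.

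**No other string is accepted.** Fix an accepted string and consider its tape, including the end-markers. Two adjacent tape cells holding $a_i$ and $a_{i'+1}$, in this order, form a *junction of type $(i,i')$*. Here $0\le i,i'\le N$. We prove the following statements by induction on $s=0,\dots,S$.

(a) The computation completes pass $s$, that is, it reaches $\dashv$ in state $\mathrm{go}_s$. During this pass it applies, at every tape cell, every transition of stage $s$ defined for the symbol in that cell. (At $\vdash$ we identify $\mathrm{back}_s$ with $\mathrm{go}_s$.)

(b) For every junction, of type $(i,i')$, we have $\hat h_i=\hat h_{i'}$, and the boundaries $i$ and $i'$ have the same answers at stages $1,\dots,s$.

Let $s=0$. At a junction of type $(i,i')$, the left cell sends the bits of $\hat h_i$ one at a time. The right cell has transitions only for the corresponding bits of $\hat h_{i'}$. Since the string is accepted, all the bits agree. This proves (a) and (b) for $s=0$.

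Let $s\ge1$, and assume both statements for all earlier stages. The automaton rewinds and begins pass $s$. We treat the junctions from left to right. Suppose the head has reached the left cell of a junction of type $(i,i')$ in state $\mathrm{go}_s$. By (b) for $s-1$ and predictability,
$$U_{i,s}=U_{i',s},\qquad V_{i,s}=V_{i',s}.$$
Also, the messages of $(i,s)$ and $(i',s)$ have the same summary. By (3) and (4), the automaton carries out the exchange between these two messages for as long as that exchange does not fail. We show that it cannot fail.

Suppose the left cell sends a data state $q$ to the right cell. Then $q\in R_{i,s}\subseteq V_{i,s}=V_{i',s}$, so $\lambda_{i'+1}(q)=s$. The transition $\delta(q,a_{i'+1})$ is defined, because the string is accepted. By (5), its stage is at most $s$.

If its stage were less than $s$, then by (a) the automaton would already have been at this tape cell in state $q$ during an earlier pass. It would then loop without ever accepting. So the stage is $s$, and $\lambda_{i'+1}(q)<\rho_{i'+1}(q)$. The transition is therefore an instance of (4) for $(i',s)$. In other words, $q$ is in the right party's list $r'$.

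Similarly, suppose the right cell sends a data state $q$ to the left cell. Then $q\in P_{i',s}\subseteq U_{i',s}=U_{i,s}$, so $\rho_i(q)=s$. The transition $\delta(q,a_i)$ is defined and has stage at most $s$, and a smaller stage would give a loop. So it is an instance of (3) for $(i,s)$, and $q$ is in the left party's list $p$.

Thus the exchange does not fail. It does not run forever either, since the string is accepted. So it succeeds, and the two messages are equal by Lemma 3. The leftovers are equal because $\hat h_i=\hat h_{i'}$. Hence the answers at stage $s$ are equal.

An exchange between equal messages uses all the transitions of stage $s$ across the junction. It ends with the head on the right cell in state $\mathrm{go}_s$, so we may go on to the next junction. This completes the induction.

By (b) for $s=S$ and identification, every junction has $i=i'$. So each symbol $a_i$ on the tape, other than $\dashv$, is followed by $a_{i+1}$. The tape is therefore $a_0a_1\cdots a_{N+1}$. ∎

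## 4. A long schedule

Let $K\ge16$ be a power of two, and let $T$ be an integer with $K/2\le T\le32K$. Put
$$H=K^2,\qquad m=K^4,\qquad \gamma=\frac12+\frac2K,\qquad M=\lfloor\gamma^{-T}\rfloor.$$
We have $2\le M\le2^T$. Since $\gamma^{-T}=2^T(1+4/K)^{-T}\ge e^{-128}\,2^T$, we also have
$$M\ge2^{T-O(1)}.\tag{6}$$
All implied constants in this section are absolute.

**Proposition 5.** There is a schedule of length $N\ge M^{2m}$ with parameters
$$d=mT,\qquad S=HT,\qquad \ell=O(K^4\log K),\qquad B=O(K^4).$$

The proof occupies Sections 4.1–4.4.

### 4.1. A long sequence that almost satisfies a recurrence

Let $\mathbb T=\mathbb R/\mathbb Z$ and $X=(\frac1M\mathbb Z/\mathbb Z)^m\subseteq\mathbb T^m$. We call the $m$ coordinates *tracks*.

Define a directed graph on $X\times X$, with loops allowed. It has an edge $(x,x')\to(x',x'')$ whenever $x''-x-Kx'$ is nonzero in at most one track. Every vertex has in-degree and out-degree $1+m(M-1)$.

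If $x$ and $\tilde x$ differ in one track, then $(x,x')$ and $(\tilde x,x')$ have the common out-neighbour $(x',x+Kx')$. If $x''$ and $\tilde x''$ differ in one track, then $(x',x'')$ and $(x',\tilde x'')$ have the common in-neighbour $(x''-Kx',x')$. Hence the graph is weakly connected, and so it has an Euler circuit.

Let $N+1=M^{2m}(1+m(M-1))$ be the number of edges, so that $N\ge M^{2m}$. Repeating the Euler circuit periodically gives a sequence $(x_i)_{i\in\mathbb Z}$ in $X$ with two properties:

* The triples $(x_{i-1},x_i,x_{i+1})$, for $0\le i\le N$, are distinct.
* For every $i$, the *defect* $u_i=x_{i+1}-x_{i-1}-Kx_i$ is nonzero in at most one track.

The answers of boundary $i$ will reveal $x_i$ and $x_{i+1}$.

### 4.2. Binary search

Put $w_t=\gamma^t/H$. For $t=0,\dots,T$ and all $i\in\mathbb Z$, we define *estimates* $y_{i,t}\in\mathbb T^m$ such that
$$\text{in every track, $y_{i,t}$ is within distance $w_t$ of $x_i$.}\tag{7}$$
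To get $y_{i,0}$, round each coordinate of $x_i$ to a nearest multiple of $1/H$.

Suppose that the estimates $y_{i,t}$ have been defined for all $i$, where $t<T$. We describe *round $t$* for one cell $i$ and one track. The round and the track are omitted from the notation. Thus $w=w_t$, and for each $k$ we write $x_k=y_k+e_k$ in $\mathbb T$, with $e_k$ real and $|e_k|\le w$.

Let $G$ be the power of two with $1\le Gw<2$. Since $w\le1/H$ and $H$ is a power of two, $H$ divides $G$. Hence, for $a\in\mathbb T$, the residue $\lfloor Ga\rfloor\bmod H$ does not depend on the real representative of $a$. Define two residues modulo $H$:
$$\alpha=2\lfloor G(y_{i-1}+Ky_i)\rfloor,\qquad \beta=2\lfloor Gy_{i+1}\rfloor+1.\tag{8}$$
The residue $\alpha$ depends only on the estimates at the two cells next to boundary $i-1$. The residue $\beta$ depends only on those next to boundary $i$.

**Lemma 6.** There is a sign $\sigma\in\{-1,+1\}$ such that:

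1. $\sigma e_i\ge-4w/K$;
2. if $u_i$ is zero in this track, then $\beta-\alpha\equiv\sigma\Delta\pmod H$ for some integer $\Delta$ with $1\le\Delta\le5K$.

*Proof.* If $u_i$ is nonzero in this track, choose $\sigma$ with $\sigma e_i\ge0$.

Otherwise, put $\eta=e_{i-1}+Ke_i-e_{i+1}$, and let $a$ be a real representative of $y_{i-1}+Ky_i$. Since $x_{i+1}=x_{i-1}+Kx_i$ in this track, $a+\eta$ represents $y_{i+1}$. Put
$$\kappa=\lfloor G(a+\eta)\rfloor-\lfloor Ga\rfloor.$$
Then $\beta-\alpha\equiv2\kappa+1\pmod H$ and $|\kappa-G\eta|<1$. Let $\sigma$ be the sign of $2\kappa+1$, and let $\Delta=|2\kappa+1|$. Since $|G\eta|\le G(K+2)w<2K+4$, we get $1\le\Delta\le4K+11\le5K$.

Also $\sigma\kappa\ge0$, so $\sigma\eta>-1/G\ge-w$. Therefore
$$K\sigma e_i=\sigma\eta-\sigma e_{i-1}+\sigma e_{i+1}\ge-3w.\qquad∎$$

Fix such a sign $\sigma$, and define the next estimate in this track by
$$y_{i,t+1}=y_{i,t}+\sigma\Bigl(\frac12-\frac2K\Bigr)w_t.\tag{9}$$
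The number $\sigma e_i$ lies in the interval $[-4w/K,\,w]$. This interval has midpoint $(\frac12-\frac2K)w$ and half-length $\gamma w$. So (7) holds for $t+1$.

This defines all the estimates, together with $\alpha$, $\beta$ and $\sigma$ for every cell, round and track.

### 4.3. Turning the signs into comparisons of stages

Fix a cell $i$ and a round $t$, and write $\alpha_j,\beta_j,\sigma_j$ for the values in track $j$. We shift and reflect the residues so that comparing them usually reveals $\sigma_j$, and so that all stages are about equally loaded.

We use a standard pairwise independent family (cf. [1]). Identify the tracks with the elements of the field $\mathbb F_m$. Since $2H$ divides $m$, we can fix a map $\varphi\colon\mathbb F_m\to\mathbb Z_H\times\{-1,+1\}$ whose fibres all have the same size. A *seed* is a pair $(c_0,c_1)\in\mathbb F_m^2$. It defines
$$(\theta_j,\varepsilon_j)=\varphi(c_0+c_1j).$$
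For a uniformly random seed, these $m$ pairs are uniformly distributed and pairwise independent. The values $\alpha_j,\beta_j,\sigma_j$ do not depend on the seed.

Define integers in $\{0,\dots,H-1\}$ by
$$\lambda(j)=(\theta_j+\varepsilon_j\alpha_j)\bmod H,\qquad \rho(j)=(\theta_j+\varepsilon_j\beta_j)\bmod H.\tag{10}$$
By (8) they have different parities, so $\lambda(j)\ne\rho(j)$. Let $E$ be the set of *exceptional tracks*:
$$E=\{j:\operatorname{sign}(\rho(j)-\lambda(j))\ne\varepsilon_j\sigma_j\}.\tag{11}$$
For $0\le s<H$, put
$$J^+_s=\{j:\lambda(j)=s<\rho(j)\},\qquad J^-_s=\{j:\rho(j)=s<\lambda(j)\}.$$
Finally, let $\mu=m/(2H)=K^2/2$ and
$$\Phi=\sum_{s=0}^{H-1}\Bigl(\bigl||J^+_s|-\mu\bigr|+\bigl||J^-_s|-\mu\bigr|\Bigr).$$

**Lemma 7.** Some seed gives $|E|+\Phi\le18K^3$.

*Proof.* Choose the seed uniformly at random.

Consider a track $j$ in which $u_i$ is zero. By Lemma 6, $\rho(j)\equiv\lambda(j)+\varepsilon_j\sigma_j\Delta_j\pmod H$, where $1\le\Delta_j\le5K$. So $j$ can be exceptional only if the integer $\lambda(j)+\varepsilon_j\sigma_j\Delta_j$ lies outside $\{0,\dots,H-1\}$. Given $\varepsilon_j$, the value $\lambda(j)$ is uniform, so this has probability at most $5K/H=5/K$. At most one track has a nonzero defect. Hence
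$$\mathbb E\,|E|\le5K^3+1.$$

Next consider the sets
$$\tilde J^+_s=\{j:\lambda(j)=s,\ \varepsilon_j\sigma_j=+1\},\qquad \tilde J^-_s=\{j:\rho(j)=s,\ \varepsilon_j\sigma_j=-1\}.$$
The size of each is a sum of $m$ pairwise independent indicators, each with mean $1/(2H)$. So the size has mean $\mu$ and variance at most $\mu$, and its expected distance from $\mu$ is at most $\sqrt\mu\le K$. If $\tilde\Phi$ is defined like $\Phi$ from these $2H$ sets, then $\mathbb E\,\tilde\Phi\le2HK=2K^3$.

Each of the families $(J^\pm_s)$ and $(\tilde J^\pm_s)$ partitions the tracks, and a non-exceptional track lies in corresponding parts of the two. Hence $\Phi\le\tilde\Phi+2|E|$, and
$$\mathbb E\,(|E|+\Phi)\le2K^3+3(5K^3+1)\le18K^3.\qquad∎$$

For each cell $i$ and round $t$, fix such a seed. Denote the resulting objects by $\lambda_{i,t}$, $\rho_{i,t}$, $E_{i,t}$ and $\Phi_{i,t}$.

### 4.4. The schedule

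Identify $D$ with the set of pairs $(t,j)$, where $0\le t<T$ and $j$ is a track. For $0\le i\le N+1$, put
$$\lambda_i(t,j)=tH+1+\lambda_{i,t}(j),\qquad \rho_i(t,j)=tH+1+\rho_{i,t}(j).$$
Thus $d=mT$ and $S=HT$. Round $t$ occupies the stages $tH+1,\dots,(t+1)H$, and its queries contain only states of the form $(t,j)$.

The header $h_i$ records:

* the defect $u_i$, in $O(\log m+T)$ bits;
* the initial estimates $y_{i,0}$ and $y_{i+1,0}$, in $2m\log H$ bits;
* for each round, the seeds and the exceptional sets of the cells $i$ and $i+1$, in $O(K^3\log m)$ bits per round by Lemma 7.

As $T\le32K$, the headers can be encoded with a common length $\ell=O(K^4\log K)$.

**Balance.** At stage $tH+1+s$, the answer of boundary $i$ consists of $\{t\}\times J^-_s$ for cell $i$ and $\{t\}\times J^+_s$ for cell $i+1$. By the triangle inequality, the total imbalance of boundary $i$ is at most
$$\sum_{t<T}(\Phi_{i,t}+\Phi_{i+1,t})\le36K^3T=O(K^4).$$

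**Predictability.** We describe a procedure that does not know $i$, is given $h_i$, and receives the answers of boundary $i$ round by round. At the start of round $t$ it knows $y_{i,t}$ and $y_{i+1,t}$. For $t=0$ these are in the header.

By (8), these two estimates determine all the residues $\beta_j$ of cell $i$ and all the residues $\alpha_j$ of cell $i+1$ in round $t$. Using the seeds and (10), the procedure computes $\rho_{i,t}$ and $\lambda_{i+1,t}$. It therefore knows all the queries of round $t$ before it receives any answer of that round.

Now it receives the answers of round $t$. The union of their first components is $\{(t,j):\rho_{i,t}(j)<\lambda_{i,t}(j)\}$. The union of their second components is $\{(t,j):\lambda_{i+1,t}(j)<\rho_{i+1,t}(j)\}$. So the procedure learns $\operatorname{sign}(\rho(j)-\lambda(j))$ in every track, for both cells.

By (11), the sign $\sigma_j$ equals $\varepsilon_j\operatorname{sign}(\rho(j)-\lambda(j))$ if $j$ is not exceptional, and equals its negative otherwise. The seeds and the exceptional sets are in the header, so the procedure recovers all the signs $\sigma_j$ for both cells. Then (9) gives $y_{i,t+1}$ and $y_{i+1,t+1}$, and the next round can begin.

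Thus every query is determined by the header and the earlier answers, by a rule that does not depend on $i$.

**Identification.** After the last round, the procedure knows $y_{i,T}$ and $y_{i+1,T}$. Since
$$w_T=\frac{\gamma^T}H\le\frac1{MH}<\frac1{2M},$$
these estimates determine $x_i$ and $x_{i+1}$ by (7). The header contains $u_i$, so $x_{i-1}=x_{i+1}-Kx_i-u_i$ is determined too. The triple $(x_{i-1},x_i,x_{i+1})$ determines $i\in\{0,\dots,N\}$.

This proves Proposition 5. ∎

### 4.5. Proof of Theorem 1

Apply Proposition 4, with $b=K$, to the schedule of Proposition 5. Each of $B$, $Sb$ and $d/b$ is $O(K^4)$, and $\log d=O(\log K)$. So there is an absolute integer constant $C_0\ge 1$ such that the automaton has at most
$$K^4\,(T+C_0\log K)$$
states.

Given a large $n$, let $K$ be the power of two with $K^5\le n<32K^5$, and put
$$T=\lfloor n/K^4\rfloor-C_0\log K.$$
For all sufficiently large $n$ we have $K\ge16$ and $K/2\le T\le32K$. The automaton has at most $n$ states. By (6), its only accepted string has length
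$$N\ge M^{2m}\ge4^{\,mT-O(m)}=4^{\,n-O(K^4\log K)}=4^{\,n-O(n^{4/5}\log n)}.\qquad∎$$

## 5. The binary alphabet

We now prove Theorem 2. The notation of Sections 2–4 is no longer in use. The plan is to combine many copies of a small automaton into a counter, and then to encode its input in binary with few additional states.

We use the following result of Martynova and Okhotin [6, Theorem 2 and its construction].

> Let $k\ge2$ and $W=\binom k{\lfloor k/2\rfloor}$. There is a direction-determinate 2DFA $A$ with $k$ states, over an alphabet $\Sigma_A$ of $W-1$ letters, whose shortest accepted string has length $W-1$. Its only transition at an end-marker is $\delta(q_0,\vdash)=(q_0,+1)$, where $q_0$ is the initial state. It has a single accepting state $q_F$, and $q_F\in Q^+$.

Extend $A$ by a letter $\#$ whose only transition is $\delta(q_F,\#)=(q_0,+1)$. Say that $A$ *traverses* a string if, when started on its first symbol in state $q_0$, it first leaves the string at the right end. A string $v_1\#\cdots v_c\#$, with all $v_i\in\Sigma_A^*$, is traversed if and only if every $v_i$ is in $L(A)$. In that case $A$ leaves it in state $q_0$.

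### 5.1. Arrays

Let $\Gamma=\Sigma_A\cup\{\#,\square\}$, where $\square$ is a blank. Consider arrays over $\Gamma$ with columns $0,\dots,m-1$ and at least one row. Such an array is *valid* if:

* **(V1)** its last row consists of symbols $\#$, and every non-blank entry outside column $0$ has a $\#$ immediately to its left;
* **(V2)** every column, read downwards with the blanks deleted, is traversed by $A$.

**Lemma 8.** A valid array exists, and every valid array has at least $W^m$ rows.

*Proof.* Let $w$ be a shortest string in $L(A)$. Take rows $1,\dots,W^m$. In column $j$, write $(w\#)^{W^{m-1-j}}$ in the rows divisible by $W^j$, and put blanks elsewhere. Then column $j$ has $\#$ exactly in the rows divisible by $W^{j+1}$, and the array is valid.

In any valid array, let $c_j$ be the number of symbols $\#$ in column $j$. This column ends with $\#$, so by (V2) it has at least $Wc_j$ non-blank entries. By (V1), $c_{m-1}\ge1$, and $c_{j-1}\ge Wc_j$ for $j\ge1$. So the number of rows is at least $Wc_0\ge W^m$. ∎

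### 5.2. The encoding

Put $g=3W$, and let $m>1$ satisfy $m\equiv1\pmod g$. Define $\tau\colon\mathbb Z_g\setminus\{0\}\to\Gamma$ as follows. Residues congruent to $1$ modulo $3$ map to $\#$. Residues congruent to $2$ modulo $3$ map to $\square$. The $W-1$ nonzero multiples of $3$ map bijectively onto $\Sigma_A$.

A *block* is a binary string $1\,0^u\,1\,0^v\,1\,0$ with
$$u\equiv v\equiv0\pmod m,\qquad u\not\equiv0\pmod g,\qquad u+v\equiv0\pmod g.$$
It encodes the letter $\tau(u\bmod g)$. Every letter has a block: for $\tau(\kappa)$ with $0<\kappa<g$, take $u=m\kappa$ and $v=m(g-\kappa)$. An *encoding* of an array is a concatenation of blocks for its entries, taken row by row. A string has at most one division into blocks, since each block begins with $1$ and contains exactly three $1$s.

**Lemma 9.** The set of encodings of valid arrays is recognized by a direction-determinate 2DFA with at most $(k+C_1)(m+g)$ states, where $C_1$ is an absolute constant.

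*Proof.* The automaton begins with three left-to-right scans, each followed by a rewind.

1. The first scan checks the shape $(10^*10^*10)^+$ and the conditions modulo $m$. It uses $O(m)$ states.
2. The second scan checks the conditions modulo $g$. It uses $O(g)$ states.
3. The third scan checks that the number of blocks is a multiple of $m$ and that (V1) holds. The value of $u$ modulo $3$ tells whether a block encodes $\#$, $\square$ or a letter of $\Sigma_A$. So this scan stores only the column number and a bounded amount of further information. It uses $O(m)$ states.

It remains to check (V2). Consider $m+g$ *slots*, forming two cycles $\{0,\dots,m-1\}$ and $\{0',\dots,(g-1)'\}$. Let $\pi_0$ be the permutation that advances both cycles by one step. Let $\pi_1$ be the transposition of $0$ and $0'$.

A *strand* assigns a slot to each boundary between tape cells. It starts with a chosen slot next to $\vdash$, and changes by $\pi_c$ across a cell containing the bit $c$. If a strand crosses a cell containing $1$ in a slot $\kappa'\ne0'$, we say that it *sees* the letter $\tau(\kappa)$ there. At every other input cell it sees a blank.

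Suppose a strand enters a block in an unprimed slot $x$.

* If $x\ne0$, the strand is in slot $x$ at each of the three $1$s, and it sees only blanks.
* If $x=0$, the strand moves to $0'$ at the first $1$. It sees the encoded letter $\tau(u\bmod g)$ at the second $1$, and it returns to slot $0$ at the third.

In both cases it leaves the block in slot $x+1\bmod m$. Hence the strand that starts in slot $-j\bmod m$ sees exactly column $j$, padded with blanks. It ends in the slot where it started, because the number of blocks is a multiple of $m$.

The automaton simulates $A$ along a strand, using the $k(m+g)$ states $(q,x)$, where $q$ is a state of $A$ and $x$ is a slot. Here $x$ is the slot at the boundary just crossed. That is the left boundary of the current cell if $q\in Q^+$, and the right boundary if $q\in Q^-$.

Since $\pi_0$ and $\pi_1$ are permutations, the state and the scanned bit determine the slots at both boundaries of the cell, and hence the letter seen. On a blank, the automaton keeps $q$ and continues in the same direction. On any other letter it applies the transition of $A$, and rejects if there is none. In either case it records the slot at the boundary it crosses. If the simulation reaches $\vdash$, the automaton rejects.

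The simulation is started in state $(q_0,x)$ for $x=0,\dots,m-1$ in turn. It reaches $\dashv$ exactly when the corresponding column is traversed, and it then arrives in state $(q_0,x)$. If $x=m-1$, the automaton accepts. Otherwise it rewinds in a state that remembers $x+1$, and starts the next simulation. This takes $O(m)$ further states.

Every state is entered from only one direction, and the total number of states is $k(m+g)+O(m+g)$. ∎

### 5.3. Proof of Theorem 2

For large $n$, put $k=\lfloor\frac12\log n\rfloor$, so that $g=3W\le3\sqrt n$. Let $m$ be the largest integer with $m\equiv1\pmod g$ and $(k+C_1)(m+g)\le n$. Then $m\ge n/(k+C_1)-2g$.

By Lemmas 8 and 9, some binary direction-determinate 2DFA with at most $n$ states has a nonempty language in which every string has length at least $W^m$. Since $W\ge2^k/(k+1)$,
$$\log W^m\ \ge\ \Bigl(\frac n{k+C_1}-6\sqrt n\Bigr)\bigl(k-\log(k+1)\bigr)\ =\ n-O\Bigl(\frac{n\log\log n}{\log n}\Bigr).\qquad∎$$

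## 6. Concluding remarks

Theorems 1 and 2, together with (1) and (2), give $f(n)=4^{\,n-o(n)}$ and $f_\Sigma(n)=2^{\,n-o(n)}$ for every fixed alphabet with at least two letters. The subexponential factors remain undetermined. In particular, we do not know whether $f(n)\ge4^n/n^{O(1)}$.
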